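\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Oo}{\mathsf{O}}
\newcommand{\oct}{\mathbb{O}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\E}{{\rm E}}
\newcommand{\Aut}{{\rm Aut}\,}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Pf}{\noindent\textbf{Proof. }}
\newcommand{\qed}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\large\bf A short proof of the octavian realization of $W^+(\E_{10})$}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Kleinschmidt, Nicolai and Palmkvist expressed the even Weyl group of
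$\E_{10}$ in terms of integer octonions: its subgroup $W^+(\E_8)$ through
units and automorphisms, and its cosets modulo $W^+(\E_9)$ through coprime
pairs. We give a short proof of this theorem and of the resulting formula
for the Poincar\'e series. Each generator is lifted to a bijection of the
octavians, or of pairs of octavians. No relation between the lifts has to
be checked, and no computation takes place in the sedenions. The proof
also gives a test for coprimality that does not involve the Euclidean
algorithm.
\end{abstract}

\tableofcontents

\section{Introduction}

The modular group ${\rm PSL}(2,\ints)$ is the even Weyl group of a
hyperbolic Kac--Moody algebra of rank three \cite{FF}. Feingold,
Kleinschmidt and Nicolai \cite{FKN} found analogues over the other normed
division algebras. The last of them relates $W^+(\E_{10})$ to the ring
$\Oo$ of integer octonions, or octavians. Since octavian matrices do not
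form a group, they could describe this case only through generators.

An explicit description was given by Kleinschmidt, Nicolai and Palmkvist
\cite{KNP}. The elements of $W^+(\E_8)$ are the maps
\begin{align}
x\mapsto f(e(\varphi(x)\,d)),
\end{align}
where $e,f$ are imaginary units, $d$ is a unit and $\varphi$ is an
automorphism of $\Oo$. Adding translations gives $W^+(\E_9)$, and
\begin{align}
W^+(\E_{10})=\bigcup_{a,c\ \text{right coprime}} w_{a,c}\,W^+(\E_9),
\end{align}
where $w_{a,c}$ is read off from the Euclidean algorithm and each coset
occurs $240$ times. This turns the Poincar\'e series of $W^+(\E_{10})$
into a sum over coprime pairs. We reprove these statements in full as
Theorem~\ref{main} and Corollary~\ref{series}.

Non-associativity complicates the proof in \cite{KNP} at three places,
and each can be handled more simply.
\begin{itemize}
\item For the finite groups, \cite{KNP} derives an automorphism criterion
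from two lemmas on nested products, and then shows that the proposed set
of maps is closed under composition (appendix~A and section~5.2 there).
Here the criterion follows by putting $y=1$ in an identity
$\lambda(xy)=g(x)\lambda(y)$. One application gives both existence and
uniqueness of the normal form.
\item For the cosets, \cite{KNP} needs the generators to preserve
coprimality, and obtains the number $240$ from a sixteen-dimensional
representation whose defining relations must be verified (section~5.5
and appendix~B there). Here coprimality becomes primitivity of a lattice
vector, which is evidently invariant. For the count it is enough that
the generators lift to bijections.
\item The terms of the Poincar\'e series are found in \cite{KNP} by an
induction in the sedenions (section~6.2 there). Here they come from one
scalar product.
\end{itemize}

Our ingredients have the following sources. From \cite{KNP} we keep the
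chain of stabilizers $\E_7\subset\E_8$ and $\E_9\subset\E_{10}$, the
coset representatives, and the computation of $w_{a,c}$ on the null root.
The unit $\lambda(1)$ is a \emph{companion} in the sense of the theory of
Moufang loops \cite{Bruck,CS}. Lemma~\ref{companion} is the classical
companion argument, which expresses that ${\rm G}_2$ is the stabilizer of
a spinor in ${\rm Spin}(7)$ (see \cite{Baez}). Running the Euclidean
algorithm backwards from a different last remainder is Rehm's idea in the
factorization theory of octavians \cite{Rehm,CS}. The number of pairs in
Lemma~\ref{fibres} is known from the theta series of Eie and Krieg
\cite{EK}, who also work with translations and an inversion; see the
account in \cite[sections 2 and 3]{DKW}. Writing an Eisenstein series as
a sum over null vectors is standard. Our contribution is to combine these
ideas into a short proof. None of the results just mentioned is assumed.

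Section~\ref{sec:prelim} fixes notation and lists the textbook facts that
we use. The theorem is stated and proved in section~\ref{sec:main}, and
applied to the Poincar\'e series in section~\ref{sec:series}. The
appendix, which is not needed elsewhere, recovers the general
automorphism criterion of \cite{KNP}.

\section{Octonions and Weyl groups}\label{sec:prelim}

\subsection{The octavians and $\E_8$}

For the facts in this subsection see \cite{Baez,CS} and
\cite[chapter 4]{SPLAG}. The octonions $\oct$ carry the scalar product
$(x,y)={\rm Re}\,(x\bar y)$, and
\begin{align}\label{adjoint}
|xy|=|x||y|,\qquad (xy,z)=(y,\bar xz)=(x,z\bar y).
\end{align}
Any two octonions and their conjugates lie in an associative subalgebra,
and the Moufang identities
\begin{align}\label{moufang}
(axa)y=a(x(ay)),\qquad (ax)(ya)=a(xy)a
\end{align}
hold. The automorphism group ${\rm G}_2$ of $\oct$ lies in ${\rm SO}(8)$.
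Finally,
\begin{align}\label{nucleus}
(xy)b=x(yb)\ \text{ for all }x,y\in\oct
\quad\Longleftrightarrow\quad b\in\reals.
\end{align}
(If $x,y$ lie in a quaternion subalgebra and $b'$ is orthogonal to it,
then $x(yb')=(yx)b'$. So the left side forces $b$ into every quaternion
subalgebra.)

The octavians $\Oo\subset\oct$ form a ring that is closed under
conjugation and contains the standard basis $1,e_1,\dots,e_7$. Their
coordinates lie in $\frac12\ints$. With the form $2(x,y)$ they are the
root lattice of $\E_8$, and the roots are the $240$ \emph{units}, the
octavians of norm one. The reflection in a root $r$ is
\begin{align}\label{reflection}
w_r(x)=-r\bar xr .
\end{align}
Every isometry of this lattice belongs to $W(\E_8)$, and those of
determinant one form $W^+(\E_8)$. In particular
$\Aut\Oo\subset W^+(\E_8)$. We choose simple roots $\ve_1,\dots,\ve_8$
with highest root $\theta=1$. Seven of them are orthogonal to $\theta$,
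that is, imaginary, and these are the simple roots of $\E_7$.

Every octonion lies at distance less than one from some octavian.
Applied to $ac^{-1}$, this gives division with remainder: for $a,c\in\Oo$
with $c\neq0$ there is $q\in\Oo$ with $|qc-a|<|c|$.

\subsection{The affine and hyperbolic extensions}

We abbreviate Hermitian $2\times2$ matrices over $\oct$, and define their
Lorentzian scalar product, by
\begin{align}
X=[x^+,x,x^-]=\begin{pmatrix}x^+&x\\ \bar x&x^-\end{pmatrix},\qquad
(X,Y)=(x,y)-\tfrac12(x^+y^-+x^-y^+).
\end{align}
The simple roots of $\E_{10}$ are
\begin{align}
\alpha_{-1}=[1,0,-1],\qquad \alpha_0=[-1,-1,0],\qquad
\alpha_i=[0,\ve_i,0].
\end{align}
They span the lattice $\Lambda=[\ints,\Oo,\ints]$. Omitting $\alpha_{-1}$
leaves $\E_9$, with null root $\delta=[-1,0,0]$. The group $W(\E_8)$ acts
on the middle entry.

For $q\in\Oo$ and a unit $r$ put
\begin{align}
t_q(X)&=[\,x^++2(x,q)+|q|^2x^-,\ x+qx^-,\ x^-\,],\nonumber\\
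s_{-1}(X)&=[\,x^-,\,-\bar x,\,x^+\,],\label{generators}\\
u_r(X)&=[\,x^+,\,rxr,\,x^-\,].\nonumber
\end{align}
The $t_q$ are the affine translations, so that \cite[\S6.5]{Kac}
\begin{align}\label{affine}
W^+(\E_9)=\{t_q:q\in\Oo\}\rtimes W^+(\E_8).
\end{align}
We have $s_{-1}=w_{\alpha_{-1}}w_\theta$, $t_1=w_{\alpha_0}w_\theta$ and
$u_r=w_rw_\theta$. Since
$w_\alpha w_\beta=(w_\alpha w_\theta)(w_\beta w_\theta)^{-1}$, the maps
(\ref{generators}) generate $W^+(\E_{10})$.

If a vector has non-negative scalar product with all simple roots, its
stabilizer in the Weyl group is generated by the simple reflections that
fix it \cite[Proposition 3.12]{Kac}. Hence
\begin{align}\label{stabilizers}
{\rm Stab}_{W^+(\E_8)}(1)=W^+(\E_7),\qquad
{\rm Stab}_{W^+(\E_{10})}(-\delta)=W^+(\E_9).
\end{align}

\section{$\E_{10}$ and the integer octonions}\label{sec:main}

\subsection{The octavian realization}

Every unit $p$ is a product $fe$ of two imaginary units. Indeed, $p$ has
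at most four non-zero coordinates, so it is orthogonal to some $f=e_i$,
and then $e=\bar fp$ is imaginary by (\ref{adjoint}). For each of the
$120$ classes $\pm p$ we fix, in any way, one pair $(e,f)$ of imaginary
units with $fe=\pm p$, and call it \emph{selected}.

A \emph{right Euclidean algorithm} for a pair $(a,c)\neq(0,0)$ of
octavians is a sequence of equations in $\Oo$,
\begin{align}\label{euclid}
r_{-1}=a,\qquad r_0=c,\qquad r_{j-2}=q_jr_{j-1}-r_j\quad(1\le j\le n+1),
\end{align}
with $n\ge0$ and $|r_1|>\dots>|r_{n+1}|=0$. One always exists, by
division with remainder. (If $c=0$, begin with $r_1=-a$.) As in
\cite{KNP}, the pair is \emph{right coprime} if $r_n$ is a unit for some
such algorithm, and then we set
\begin{align}\label{wac}
w_{a,c}=t_{q_1}s_{-1}\cdots t_{q_{n+1}}s_{-1}\,u_{r_n}.
\end{align}
\emph{Left coprime} pairs $(c,d)$ are defined in the same way from
$r_{-1}=d$, $r_0=c$ and $r_{j-2}=r_{j-1}q_j-r_j$. For them we set
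\begin{align}\label{wcd}
\tilde w_{c,d}=u_{\bar r_n}\,s_{-1}t_{q_{n+1}}\cdots s_{-1}t_{q_1}.
\end{align}
Finally, define $\pi:\Oo^2\to\Lambda$ by
\begin{align}
\pi(a,c)=[\,|a|^2,\ a\bar c,\ |c|^2\,].
\end{align}

\begin{thm}[Kleinschmidt, Nicolai, Palmkvist]\label{main}
\ 
\begin{itemize}
\item[\rm(i)] $W^+(\E_7)$ is the set of maps
$x\mapsto f(e\,\varphi(x)\,e)f$, where $e,f$ are imaginary units and
$\varphi\in\Aut\Oo$. Each element has exactly one such expression with
$(e,f)$ selected.
\item[\rm(ii)] $W^+(\E_8)$ is the set of maps
$x\mapsto f(e(\varphi(x)\,d))$, where $e,f,\varphi$ are as before and $d$
is a unit. Each element has exactly one such expression with $(e,f)$
selected.
\item[\rm(iii)] The orbit of $-\delta$ under $W^+(\E_{10})$ consists of
the vectors $w_{a,c}(-\delta)=\pi(a,c)$ with $(a,c)$ right coprime, and
\begin{align}\label{unions}
W^+(\E_{10})=\bigcup_{a,c\ \text{\rm right coprime}}w_{a,c}\,W^+(\E_9)
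=\bigcup_{c,d\ \text{\rm left coprime}}W^+(\E_9)\,\tilde w_{c,d}.
\end{align}
In either union the coset of a pair does not depend on the algorithm,
and each coset belongs to exactly $240$ pairs. These arise from any one
of them by keeping the $q_j$ and letting $r_n$ run through the units.
\end{itemize}
\end{thm}

Together with (\ref{affine}), the theorem writes every element of
$W^+(\E_{10})$ as $w_{a,c}\,t_q\,g$ with $g$ as in (ii).

\subsection{From $\Aut\Oo$ to $W^+(\E_7)$}

For an imaginary unit $e$ let $C_e(x)=exe^{-1}=-exe$, an involution of
$\Oo$. The first Moufang identity gives $(exe)(ey)=e(x(e(ey)))=-e(xy)$,
that is,
\begin{align}\label{onestep}
e(xy)=C_e(x)\,(ey).
\end{align}
For imaginary units $h_1,\dots,h_k$ put $g=C_{h_1}\cdots C_{h_k}$ and
$\lambda(y)=h_1(h_2(\cdots(h_ky)))$. Applying (\ref{onestep}) $k$ times,
we get
\begin{align}\label{lift}
\lambda(xy)=g(x)\,\lambda(y).
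\end{align}

\begin{lemma}\label{companion}
The map $g$ is an automorphism if and only if $\lambda(1)=\pm1$.
\end{lemma}

\Pf Let $b=\lambda(1)$, a unit. Setting $y=1$ in (\ref{lift}) gives
$\lambda(x)=g(x)b$, so (\ref{lift}) reads $g(xy)\,b=g(x)(g(y)\,b)$.
Since $g$ is bijective, the claim follows from (\ref{nucleus}).\qed

\noindent\textbf{Proof of Theorem \ref{main}(i).}
By (\ref{reflection}), imaginary units $e,f$ satisfy
\begin{align}\label{pairs}
w_fw_e(x)=f(exe)f=C_fC_e(x).
\end{align}
So the maps in (i) are the $C_fC_e\varphi$. They lie in $W^+(\E_8)$ and
fix $1$, hence they lie in $W^+(\E_7)$.

Conversely, by (\ref{pairs}) any $g\in W^+(\E_7)$ is a product
$C_{h_1}\cdots C_{h_k}$. Fix such a word and let $b=\lambda(1)$. Apply
the lemma to the longer word $e,f,h_1,\dots,h_k$. It says that
$\varphi=C_eC_f\,g$ is an automorphism if and only if $e(fb)=\pm1$, that
is, $b=\pm fe$. This holds for exactly one selected pair.\qed

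\subsection{From $W^+(\E_7)$ to $W^+(\E_8)$}

\noindent\textbf{Proof of Theorem \ref{main}(ii).}
Right multiplication by a unit $b$ is an isometry of $\Oo$. Its
determinant is one, because $b$ can be joined to $1$ in the unit sphere
of $\oct$. So it is an element of $W^+(\E_8)$ taking $1$ to $b$. By
(\ref{stabilizers}) and part (i), $W^+(\E_8)$ therefore consists of the
maps $x\mapsto (C_fC_e\varphi(x))\,b$, and each element occurs once with
$(e,f)$ selected. Now (\ref{lift}) gives
\begin{align}
f(e(\varphi(x)\,d))=(C_fC_e\varphi(x))\,b\qquad\text{for}\quad b=f(ed),
\end{align}
and $d\mapsto f(ed)$ permutes the units.\qed

As noted in \cite{KNP}, for imaginary $p$ one may also use the pair
$(e,f)=(p,1)$ in (ii). The same proof applies, because (\ref{onestep})
holds with $C_1={\rm id}$ and $C_p=-w_pw_\theta$ has determinant one.

\subsection{From $W^+(\E_9)$ to $W^+(\E_{10})$}\label{sec:cosets}

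The generators (\ref{generators}) satisfy
\begin{align}
t_q\,\pi(a,c)&=\pi(a+qc,\,c),\nonumber\\
s_{-1}\,\pi(a,c)&=\pi(-c,\,a),\label{equivariance}\\
u_r\,\pi(a,c)&=\pi(ra,\,\bar rc).\nonumber
\end{align}
The first line follows from $(qc)\bar c=q|c|^2$ and $(a,qc)=(a\bar c,q)$,
the second is immediate, and the third is the Moufang identity
$(ra)(\bar cr)=r(a\bar c)r$.

The three substitutions on the right are bijections of $\Oo^2$. Writing
$w\in W^+(\E_{10})$ as a word in the generators, we thus obtain a
bijection $\hat w$ of $\Oo^2$ with
\begin{align}\label{hat}
w\circ\pi=\pi\circ\hat w .
\end{align}
It may depend on the word, and this does no harm.

Let $\Omega$ be the orbit of $-\delta$, and let $\sigma(k)$ be the number
of $r\in\Oo$ with $|r|^2=k$. Like $-\delta$, every vector of $\Omega$ is
\emph{primitive}: it does not lie in $k\Lambda$ for any $k>1$.

\begin{lemma}\label{fibres}
For $k\ge1$ and $Y\in\Omega$ there are exactly $\sigma(k)$ pairs with
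$\pi(a,c)=kY$. Every pair $(a,c)\ne(0,0)$ occurs for exactly one $k$ and
$Y$, and for any algorithm {\rm(\ref{euclid})} these are
\begin{align}\label{kY}
k=|r_n|^2,\qquad Y=t_{q_1}s_{-1}\cdots t_{q_{n+1}}s_{-1}(-\delta).
\end{align}
\end{lemma}

\Pf The pairs that $\pi$ maps to $-k\delta=[k,0,0]$ are the $(r,0)$ with
$|r|^2=k$. So for $Y=w(-\delta)$, equation (\ref{hat}) gives
\begin{align}\label{fibre}
\pi^{-1}(kY)=\{\,\hat w(r,0):\ |r|^2=k\,\},
\end{align}
a set of $\sigma(k)$ pairs. The $j$th equation of (\ref{euclid}) says
that the lift of $t_{q_j}s_{-1}$ takes $(r_{j-1},r_j)$ to
$(r_{j-2},r_{j-1})$. Hence $(a,c)=\hat w(r_n,0)$ for the word $w$ in
(\ref{kY}), and $\pi(a,c)=|r_n|^2\,w(-\delta)$. Since $Y$ is primitive,
$kY$ determines $k$ and $Y$.\qed

\noindent\textbf{Proof of Theorem \ref{main}(iii).}
By the lemma, $(a,c)$ is right coprime if and only if
$\pi(a,c)\in\Omega$, and every vector of $\Omega$ comes from
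$\sigma(1)=240$ pairs. For such a pair $w_{a,c}(-\delta)=\pi(a,c)$,
because $u_{r_n}$ fixes $\delta$. By (\ref{stabilizers}), the map
$wW^+(\E_9)\mapsto w(-\delta)$ is a bijection from the left cosets onto
$\Omega$. This proves the first union, its independence of the
algorithms, and the multiplicity.

By (\ref{fibre}), the $240$ pairs are found by running (\ref{euclid})
backwards from an arbitrary unit in place of $r_n$. The result is again a
Euclidean algorithm, since by (\ref{hat}) the vectors $\pi(r_{j-1},r_j)$,
and with them the norms $|r_j|$, are unchanged.

For the second union, note that conjugation turns a left algorithm for
$(c,d)$ into a right algorithm for $(\bar d,\bar c)$, and conversely. The
anti-automorphism $w\mapsto w_\theta w^{-1}w_\theta$ of $W^+(\E_{10})$
fixes $s_{-1}$ and $u_r$ and sends $t_q$ to $t_{\bar q}$. Therefore
\begin{align}\label{transpose}
\tilde w_{c,d}=w_\theta\,(w_{\bar d,\bar c})^{-1}\,w_\theta .
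\end{align}
It also preserves $W^+(\E_9)$, so it carries the statements about the
first union to those about the second.\qed

Lemma~\ref{fibres} shows in addition that $|r_n|^2$ is the largest
rational integer dividing $|a|^2$, $|c|^2$ and $a\bar c$. Thus $(a,c)$ is
right coprime exactly when no rational prime divides all three, and then
\emph{every} algorithm ends in a unit.

\section{Poincar\'e series on $\cH(\oct)$}\label{sec:series}

The upper half plane $\cH(\oct)$ consists of the points $z=u+iv$ with
$u\in\oct$ and $v=v(z)>0$. It is identified with the forward sheet of the
hyperboloid $(X,X)=-1$ by
\begin{align}
X(z)=\frac1v\,[\,|u|^2+v^2,\ u,\ 1\,].
\end{align}
In this way $\Gamma=W^+(\E_{10})$ acts on $\cH(\oct)$. The generators
(\ref{generators}) send $z$ to $z+q$, to
$-1/z=(-\bar u+iv)/(|u|^2+v^2)$ and to $rur+iv$. With
$\Gamma_\infty=W^+(\E_9)$, the Poincar\'e series and the unrestricted
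Eisenstein series of \cite{KNP} are
\begin{align}
\cP_s(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}v(\gamma z)^s,
\qquad
\cE_s(z)=\sum_{(c,d)\in\Oo^2\setminus\{0\}}\frac{v^s}{|cz+d|^{2s}},
\end{align}
where $|cz+d|^2=|cu+d|^2+|c|^2v^2$. This is a positive definite quadratic
form in the sixteen coordinates of $(c,d)$, so $\cE_s$ converges
absolutely exactly for ${\rm Re}\,s>8$.\footnote{The range
${\rm Re}\,s>n/2$ stated in \cite{KNP}, with $n$ the dimension of the
division algebra, should read ${\rm Re}\,s>n$.}

\begin{cor}\label{series}
For ${\rm Re}\,s>8$ and $\zeta_\Oo(s)=\sum_{k\ge1}\sigma(k)k^{-s}$,
\begin{align}
\cP_s(z)=\frac1{240}\sum_{c,d\ \text{\rm left coprime}}
\frac{v^s}{|cz+d|^{2s}},\qquad
\cE_s(z)=\zeta_\Oo(s)\,\cP_s(z).
\end{align}
\end{cor}

\Pf Let $\ell(Y)=-2\,(X(z),w_\theta Y)$. Since
$w_\theta\pi(\bar d,\bar c)=[\,|d|^2,-\bar cd,|c|^2\,]$ and
$(u,\bar cd)=(cu,d)$, all pairs $(c,d)$ satisfy
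\begin{align}\label{pairing}
\ell\big(\pi(\bar d,\bar c)\big)
=\frac{(|u|^2+v^2)|c|^2+2(cu,d)+|d|^2}{v}=\frac{|cz+d|^2}{v}.
\end{align}
On the other hand
$1/v(\gamma z)=2(X(\gamma z),\delta)=2(X(z),\gamma^{-1}\delta)$ for
$\gamma\in\Gamma$. For $\gamma=\tilde w_{c,d}$ we have
$\gamma^{-1}\delta=-w_\theta\pi(\bar d,\bar c)$ by (\ref{transpose}), and
so
\begin{align}
v(\tilde w_{c,d}\,z)=\frac{v}{|cz+d|^2}.
\end{align}
Theorem~\ref{main}(iii) now gives the first formula, and shows that
$\cP_s(z)=\sum_{Y\in\Omega}\ell(Y)^{-s}$. By (\ref{pairing}) and
Lemma~\ref{fibres},
$\cE_s(z)=\sum_{k\ge1}\sum_{Y\in\Omega}\sigma(k)\,\ell(kY)^{-s}$, which
is the second formula.\qed

This section and section~\ref{sec:cosets} use only that $\Oo$ is a ring
closed under conjugation, with division with remainder, and a root
lattice whose roots are its units. They therefore apply equally to the
rational, Eisenstein and Hurwitz integers, that is, to
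${\rm A}_1^{++}$, ${\rm A}_2^{++}$ and ${\rm D}_4^{++}$. The number $240$
becomes $2$, $6$ or $24$, and the dimension $8$ becomes $1$, $2$ or $4$.
In these associative cases the lifts $\hat w$ commute with right
multiplication, so the pairs giving one left coset are simply the
$(ar,cr)$ with $r$ a unit.

\appendix

\section{Products of conjugations}

Appendix~A of \cite{KNP} treats conjugations by arbitrary non-zero
octonions. The argument of Lemma~\ref{companion} covers this case too.

\begin{thm}
Let $a_1,\dots,a_n\in\oct$ be non-zero and $C_a(x)=axa^{-1}$. Then
$\varphi=C_{a_1}\cdots C_{a_n}$ is an automorphism of $\oct$ if and only
if
\begin{align}
b=a_n^2(a_{n-1}^2\cdots(a_2^2\,a_1^3\,a_2)\cdots a_{n-1})a_n
\end{align}
is real.
\end{thm}

\Pf Let $H_a(x)=a^2xa$. As in \cite{KNP}, the identities (\ref{moufang})
give
\begin{align}
H_a(x)\,(a^{-1}ya)=a\big((axa)(a^{-1}y)\big)a=a\big(a(xy)\big)a=H_a(xy).
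\end{align}
So $H=H_{a_n}\cdots H_{a_1}$ and $\psi=\varphi^{-1}$ satisfy
$H(xy)=H(x)\psi(y)$, and $H(1)=b$. Setting $x=1$ gives $H(y)=b\,\psi(y)$,
whence $b\,\psi(xy)=(b\,\psi(x))\psi(y)$. Thus $\psi$ is an automorphism
if and only if $b(xy)=(bx)y$ for all $x,y$. By the conjugate of
(\ref{nucleus}), this means that $b$ is real.\qed

\end{document}
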